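# The pollution effect on arbitrary meshes: matching lower bounds for the Helmholtz finite element method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the known sufficient conditions for accuracy of the Galerkin finite element method for the high-frequency Helmholtz equation are also necessary. On any mesh of $N$ convex cells, with polynomials of any degree $p$, accuracy for $k$-oscillatory data requires $Np^d\gtrsim k^{d+d/(2p)}$. In particular, $O(k^d)$ unknowns force $p\gtrsim\log k$. On quasi-uniform meshes, the preasymptotic upper bounds of Galkowski and Spence are attained, including for trapping scatterers, and a local version of the lower bound holds for individual solutions such as scattered plane waves. The proofs reverse the duality argument based on a low-frequency Gårding inequality.

## 1. Previous results and what is new

Let $k$ be the wavenumber, $h$ the mesh width and $p$ the degree, and put
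$$\tau=(kh)^p .$$
Let $\rho$ be the $L^2\to L^2$ norm of the solution operator, scaled so that $\rho\asymp k$ for nontrapping problems. Write $C_{\rm qo}$ for the quasi-optimality constant and $E$ for the worst relative error over $k$-oscillatory data. Both are defined in §2.

**Upper bounds.** For fixed $p$, Galkowski and Spence [GS1] proved the following, extending [IB, DW, MS, CN]. It holds for piecewise smooth problems truncated by the Dirichlet-to-Neumann (DtN) map, an impedance condition, or a radial perfectly matched layer (PML). If $\rho\tau^2$ is sufficiently small, then
$$C_{\rm qo}\le C(1+\rho\tau),\qquad E\le C(\tau+\rho\tau^2).\tag{1}$$
For growing $p$, Melenk and Sauter [MS] proved quasi-optimality when $kh/p$ is small and $p\gtrsim\log k$. A recent general version, for polynomially bounded $\rho$, is [GMS].

**Lower bounds.** The known proofs that finite elements suffer from pollution use translation invariance. They treat uniform meshes in one dimension [IB] and Cartesian grids without a scatterer [BS, Ai].

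Galkowski [Ga] bounds the best approximation error from below on general regular meshes. This accounts for the term $\tau$ in (1), but not for the pollution term $\rho\tau^2$. Galkowski, Rachh and Spence [GRS] prove pollution for boundary elements, and describe this as the first proof of pollution for any method with a non-empty scatterer. For finite elements, the survey [GS2, §2.1] says only that the bounds (1) "are observed empirically to be optimal when the mesh is uniform".

**New results.**

* Theorem 1 bounds the error from below on arbitrary meshes, explicitly in $p$. It shows that neither grading nor anisotropy improves the exponent $d+d/(2p)$, and that the logarithm in [MS] is necessary.
* Theorem 2 reverses both inequalities in (1) on every quasi-uniform mesh, with the exact dependence on $\rho$. For $E$ in the trapping case, we need DtN or impedance truncation.
* Theorem 3 is a local lower bound for each individual solution on a quasi-uniform mesh.
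* Proposition 4 shows that a mesh tailored to one solution can defeat pollution. So Theorem 1 cannot be stated for a single prescribed solution.

**Method.** The key tool is the Gårding inequality $\|v\|_{H^1_k}^2\lesssim |a(v,v)|+\|Kv\|_{L^2}^2$, in which $K$ sees only low frequencies. It originates in [GS1]. Chaumont-Frelet and Spence [CS] take $K$ to be a multiple of a finite-rank projection and apply duality only to data in its range, to obtain upper bounds. We use the same structure in the opposite direction. Duality expresses a functional of the Galerkin error as $a(r,r)$ with $Kr=0$, and on the kernel of $K$ this quantity cannot cancel.

## 2. Setting and statements

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and let $k\ge1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and
$$|v|_j=k^{-j}\|\nabla^jv\|,\qquad \|v\|_m^2=\sum_{j\le m}|v|_j^2 .$$
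A further subscript indicates a different domain of integration. Put $a_0(u,v)=k^{-2}(\nabla u,\nabla v)-(u,v)$.

Let $H$ be a closed space with $H^1_0(\Omega)\subset H\subset H^1(\Omega)$, normed by $\|\cdot\|_1$. Let $a$ be a sesquilinear form on $H$ satisfying the following, with $M,\alpha,\beta>0$ and $Q_0$ independent of $k$.

**(A1)** $|a(u,v)|\le M\|u\|_1\|v\|_1$ and $\alpha\|v\|_1^2\le|a(v,v)|+\beta\|v\|^2$.

**(A2)** The form $a$ induces an isomorphism $H\to H^*$. No bound on the inverse is assumed.

**(A3)** There is an open cube $Q_0\subset\Omega$ such that $a(u,v)=a_0(u,v)$ whenever $u$ or $v$ has compact support in $Q_0$.

These assumptions cover impenetrable and penetrable scatterers, rough coefficients, and all three truncations. Fix a cube $Q\Subset Q_0$.

Define $R,R^*:L^2\to H$ by $a(Rf,v)=(f,v)$ and $a(v,R^*f)=(v,f)$ for all $v\in H$. Set $\rho=\|R\|_{L^2\to L^2}$.

The *$k$-oscillatory data* are
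$$\mathcal F_k=\{f\in C_c^\infty(\Omega)\setminus\{0\}:\ |f|_j\le M_j\|f\|\ \text{ for all }j\ge1\}.$$
Here $(M_j)$ is a fixed sequence, independent of $k$ and of the discretisation, large enough to admit the data constructed in §3.1. Since $\|f\|_{H^*}\ge\|f\|^2/\|f\|_1$, these data satisfy the condition $\|f\|_{p-1}\le C\|f\|_{H^*}$ under which [GS1] proves (1).

For a finite-dimensional space $V\subset H$, let $\Pi:H\to V$ be the Galerkin projection, defined by $a(u-\Pi u,v)=0$ for all $v\in V$. With distances measured in $\|\cdot\|_1$, set
$$E(V)=\sup_{f\in\mathcal F_k}\frac{\|Rf-\Pi Rf\|_1}{\|Rf\|_1},\qquad C_{\rm qo}(V)=\sup_{u\in H\setminus V}\frac{\|u-\Pi u\|_1}{\operatorname{dist}(u,V)} .$$
Both are defined to be $+\infty$ if the Galerkin matrix is singular, so in the proofs we may assume that $\Pi$ exists. Constants $c,C,k_0$ never depend on $k$, $h$ or $\rho$.

### Arbitrary meshes and degrees

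**Theorem 1.** Assume (A1)–(A3). Suppose that $Q$ is, up to a null set, a disjoint union of $N$ open convex sets $T$. Suppose that every $v\in V$ is a polynomial of total degree at most $p_T\ge1$ on each $T$. Then
$$E(V)\ge c\min\Big\{1,\ k\sum_T|T|\min\Big(1,\frac{k\operatorname{diam}T}{2\pi\sqrt d\,p_T}\Big)^{2p_T}\Big\}.\tag{2}$$
In particular, if all $p_T\le p$, then
$$E(V)\ge c_1\min\Big\{1,\ k\Big(\frac{c_2\,k}{p\,N^{1/d}}\Big)^{2p}\Big\}.\tag{3}$$
The constants $c,c_1,c_2>0$ are independent of $k$, $V$, the cells and the degrees.

No shape regularity is assumed, and nothing is assumed about $V$ outside $Q$. By (3), if $E(V)\le\delta<c_1$, then
$$Np^d\ge(c_2k)^d\,(c_1k/\delta)^{d/(2p)}.\tag{4}$$
For Lagrange elements on shape-regular meshes, the number of nodes is comparable to $p^d$ times the number of cells. Two consequences follow.

* Fix $p$, and consider a nontrapping problem covered by (1). For $k^{-1}\le\delta\le\delta_0$ with $\delta_0$ small, the least number of cells achieving $E\le\delta$, among all simplicial meshes that are affine on $Q$, is $\asymp k^d(k/\delta)^{d/(2p)}$.
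* If $E(V)<c_1$ and $Np^d\le\Lambda k^d$, then $k^{d/(2p)}\le\Lambda c_2^{-d}$. Hence $p\ge c_\Lambda\log k$.

### Quasi-uniform meshes and general scatterers

Now fix $p$; constants may depend on it. Let $\Omega$ be partitioned into finitely many fixed Lipschitz domains $\Omega_i$. Norms of order greater than one are taken piecewise.

**(A4)** For $f\in C_c^\infty(\Omega)$ and $u=Rf$ or $u=R^*f$,
$$\|u\|_{p+2}\le C(\|u\|_1+\|f\|_p),\qquad \|u\|\le C(|u|_1+|u|_2+\|f\|).$$

The first inequality is standard elliptic regularity for smooth boundaries, smooth interfaces and piecewise smooth coefficients. It uses one derivative more than (1) does. The second is read off from the equation $-k^{-2}\operatorname{div}(A\nabla u)-nu=f$ when $|n|\ge c$.

**(A5)** We have $kh\le C_0$. The domain is partitioned into elements $T=F_T(\widehat T)$, each within one $\overline{\Omega_i}$. Here $\widehat T$ is a reference simplex and the diffeomorphisms $F_T$ satisfy
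$$|\nabla^jF_T|\le Ch^j\quad(1\le j\le p+2),\qquad |(\nabla F_T)^{-1}|\le Ch^{-1}.$$
For $v\in V$, each $v\circ F_T$ is a polynomial of degree at most $p$. For $u\in H$, we have $\operatorname{dist}(u,V)\le C\tau\|u\|_{p+1}$.

This is the usual setting of quasi-uniform, possibly curved, finite elements.

**Theorem 2.** Assume (A1)–(A5). For $k\ge k_0$,
$$C_{\rm qo}(V)\ge c\min\{1+\rho\tau,\ \tau^{-1}\},\qquad E(V)\ge c\min\{1,\ \tau+k\tau^2\}.$$
If also $\operatorname{Im}a(v,v)\le0$ for all $v\in H$, as for DtN and impedance truncation, then
$$E(V)\ge c\min\{1,\ \tau+\rho\tau^2\}.$$

Thus $C_{\rm qo}\asymp1+\rho\tau$ throughout the range of (1). In the same range, $E\asymp\tau+\rho\tau^2$ if the sign condition holds or the problem is nontrapping.

### Individual solutions

The next theorem is purely local and does not use (A1)–(A5).

**Theorem 3.** Let $d\le3$, let $B'\Subset B\subset\mathbb R^d$ be bounded open sets, and fix $p,\gamma,C_0,\Lambda$. There are $c,k_0>0$ such that the following holds whenever $k\ge k_0$ and $kh\le C_0$.

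Let $S$ be the continuous degree-$p$ Lagrange space on a conforming mesh of simplices covering $B$, with diameters at most $h$ and inradii at least $h/\gamma$. Let $S_0$ consist of the elements of $S$ with compact support in $B$. Suppose that
$$\Delta u+k^2u=0\ \text{ in }B,\qquad \|u\|_B\le\Lambda\|u\|_{B'},$$
and that $u_h\in S$ satisfies $a_0(u_h,v)=0$ for all $v\in S_0$. Then
$$\|u-u_h\|_{1,B}\ge c\min\{1,\ \tau+k\tau^2\}\,\|u\|_B .$$

In §6 we deduce that, for plane-wave scattering by a smooth nontrapping scatterer, the relative error is $\asymp\tau+k\tau^2$ in the range of (1).

**Proposition 4.** Let $\Omega=(0,1)$, $H=H^1(0,1)$, $u=e^{ikx}$, and
$$a(v,w)=a_0(v,w)-ik^{-1}\big(v\bar w(0)+v\bar w(1)\big).$$
For every $\delta>0$ there are a sequence $k\to\infty$ and meshes with at most $C_\delta k$ cells and $h_{\max}/h_{\min}\le C_\delta$ on which linear elements give $\|u-\Pi u\|_1\le\delta\|u\|_1$.

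## 3. Reversing the duality argument

In this section only (A1)–(A3) are assumed, and $V\subset H$ is any finite-dimensional subspace.

### 3.1 A low-frequency projection, and beams

We replace the eigenfunctions used in [CS] by local bumps, so that no regularity is needed. Coercivity on the kernel of local averages also underlies the multiscale method of [Pe].

**Lemma 5.** There is a finite-dimensional space $L\subset C_c^\infty(\Omega)$ with $|g|_j\le C_j\|g\|$ for all $g\in L$ and all $j$, whose $L^2$-orthogonal projection $K$ satisfies
$$\|v\|_1^2\le C\big(|a(v,v)|+\|Kv\|^2\big)\qquad(v\in H).\tag{5}$$

*Proof.* Let $0<\sigma\le1$ and $s=\sigma/k$. Fix $\varphi\in C_c^\infty((0,1)^d)$ with $\int\varphi=1$. Take a grid of side $s$, and place a rescaled copy of $\varphi$ in each closed grid cube $q\subset\Omega$. Let $L$ be their span. The supports are disjoint, so $|g|_j\le C_j\sigma^{-j}\|g\|$ on $L$.

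Poincaré's inequality and scaling give
$$\|v\|_q^2\le C\big(s^2\|\nabla v\|_q^2+\|Kv\|_q^2\big).$$
The rest of $\Omega$ lies in the strip $\Sigma=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le\sqrt d\,s\}$. Applying the fundamental theorem of calculus to $|v|^2$ in Lipschitz boundary charts gives
$$\|v\|_\Sigma^2\le Cs\|v\|(\|v\|+\|\nabla v\|)\le C\sigma\|v\|_1^2 .$$
Hence $\|v\|^2\le C\sigma\|v\|_1^2+C\|Kv\|^2$, with $C$ independent of $\sigma$. Fix $\sigma$ with $C\sigma\beta\le\alpha/2$ and use (A1). ∎

We record two consequences. First, (5) gives
$$\|v\|_1\le C\big(\|Kv\|+\|a(v,\cdot)\|_{H^*}\big),\tag{6}$$
and the same holds with $a(\cdot,v)$ in place of $a(v,\cdot)$. Second,
$$\|g\|\le C\|u\|_1\le C'\|Ku\|\qquad\text{if }g\in L\text{ and }u=Rg\text{ or }u=R^*g.\tag{7}$$
Indeed, for $u=Rg$ we have $\|g\|^2=a(u,g)\le C\|u\|_1\|g\|$. Then $|a(u,u)|=|(g,Ku)|\le C\|u\|_1\|Ku\|$, and (5) applies. The adjoint case is identical. By (7), $KR$ and $KR^*$ are bijections of $L$.

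Fix a real $\chi\in C_c^\infty(Q_0)$ with $\chi=1$ on $Q$. For $1\le j\le d$ define
$$w_j=\chi e^{ikx_j},\qquad f_j=(-k^{-2}\Delta-1)w_j=-k^{-1}\big(2i\partial_j\chi+k^{-1}\Delta\chi\big)e^{ikx_j}.$$
By (A3), the beam $w_j$ solves both the direct and the adjoint problem:
$$w_j=Rf_j=R^*f_j,\qquad\|w_j\|\asymp\|w_j\|_1\asymp1,\qquad\|f_j\|\asymp k^{-1}.\tag{8}$$
In particular $\rho\ge ck$. Also $|f_j|_m\le C_m\|f_j\|$ for every $m$. We choose the sequence in the definition of $\mathcal F_k$ so that $\mathcal F_k$ contains $L\setminus\{0\}$ and $f_1,\dots,f_d$.

### 3.2 The main estimate

Define
$$\varepsilon(V)=\sup_{g\in L\setminus\{0\}}\frac{\|(I-\Pi)Rg\|_1}{\|Rg\|_1}\le E(V),\qquad \eta(V)=\sup_{\|f\|=1}\operatorname{dist}(R^*f,V).$$

**Proposition 6.** There are $\varepsilon_0,C>0$, independent of $V$ and $k$, such that $\varepsilon(V)\le\varepsilon_0$ implies the following.

(a) For all $w\in H$ and $f\in L^2(\Omega)$,
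$$\operatorname{dist}(w,V)^2\le C\|f\|\,\|w-\Pi w\|+C\operatorname{dist}(R^*f-w,V)^2 .$$

(b) $\eta(V)\le C\,C_{\rm qo}(V)$.

Part (b) is a converse to the Schatz argument, in which smallness of $\eta(V)$ implies quasi-optimality.

*Proof.* For $u\in R(L)$, (7) gives $\|u\|_1\le C\|K\Pi u\|+C\varepsilon_0\|u\|_1$. For small $\varepsilon_0\le 1$ we obtain
$$\|\Pi u\|_1\le2\|u\|_1\le C\|K\Pi u\|\qquad(u\in R(L)).\tag{9}$$
Thus $K\Pi:R(L)\to L$ is injective, and hence bijective.

(a) Let $e=w-\Pi w$ and $z=R^*f$. Choose $u=Rg$, with $g\in L$, such that $K\Pi u=-Ke$. By (9), $\|u\|_1\le C\|e\|$. Put
$$r=e+\Pi u,\qquad x=r-u=e-(I-\Pi)u .$$
Then
$$Kr=0,\qquad w-r\in V,\qquad\|x\|\le C\|e\|,\qquad a(x,v)=0\ \text{ for all }v\in V.$$

Next let $t_0$ be the error of the best approximation of $z-w$ in $V$. Choose $u'\in R(L)$ with $K\Pi u'=Kt_0$, and set $t=t_0-\Pi u'$. By (9),
$$Kt=0,\qquad z-w-t\in V,\qquad\|t\|_1\le C\operatorname{dist}(z-w,V).$$
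Now $z-(r+t)\in V$, and $r+t$ is $L^2$-orthogonal to $g$. Therefore
$$(x,f)=a(x,z)=a(x,r+t)=a(r,r+t)-(g,r+t)=a(r,r)+a(r,t).$$
Since $Kr=0$, (5) yields
$$\|r\|_1^2\le C|a(r,r)|\le C\|e\|\|f\|+C\|r\|_1\|t\|_1 .$$
Part (a) follows from Young's inequality and $\operatorname{dist}(w,V)\le\|r\|_1$.

(b) Let $\|f\|=1$ and $z=R^*f$. Let $z_h\in V$ be the adjoint Galerkin approximation of $z$, and put $\zeta=z-z_h$. The two Galerkin orthogonalities give, for all $v\in H$,
$$a(v,\zeta)=a(v-\Pi v,z)=(v-\Pi v,f).\tag{10}$$
Choose $g\in L$ with $KR^*g=K\zeta$, and put $\zeta_0=\zeta-R^*g$. Then $K\zeta_0=0$, so $a(\zeta_0,\zeta_0)=a(\zeta_0,\zeta)$. By (5) and (10), $\|\zeta_0\|_1\le C\,C_{\rm qo}(V)$.

Choose $u=Rg'$, with $g'\in L$, such that $Ku=g$. Then
$$a(u,\zeta)=(g',\zeta_0)+(u,g)=\|g\|^2 .$$
By (10) and (7), this is at most $\varepsilon_0\|u\|_1\le C\varepsilon_0\|g\|$. So $\|g\|\le C\varepsilon_0$, and
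$$\operatorname{dist}(z,V)\le\|\zeta_0\|_1+\operatorname{dist}(R^*g,V)\le C\,C_{\rm qo}(V)+C\varepsilon_0\,\eta(V).$$
Take the supremum over $f$. Since $\eta(V)<\infty$, the last term can be absorbed when $\varepsilon_0$ is small. ∎

If $E(V)\le\varepsilon_0$, we apply (a) with $w=w_j$ and $f=f_j$. By (8), the last term in (a) vanishes and $\operatorname{dist}(w_j,V)^2\le Ck^{-1}E(V)$. Hence, for **every** finite-dimensional $V\subset H$,
$$E(V)\ge c\min\Big\{1,\ k\sum_{j=1}^d\operatorname{dist}(w_j,V)^2\Big\}.\tag{11}$$

## 4. Proof of Theorem 1

**Lemma 7.** Let $T\subset\mathbb R^d$ be bounded, open and convex, with diameter $h_T$. Let $q_1,\dots,q_d$ be polynomials of degree at most $p$, where $p\ge1$. Then
$$\sum_{j=1}^d|e^{ikx_j}-q_j|_{1,T}^2\ge\frac{|T|}{d\,2^d}\min\Big(1,\frac{kh_T}{2\pi\sqrt d\,p}\Big)^{2p}.$$

*Proof.* Choose a point $x^0$ and a unit vector $\nu$ with $x^0,\,x^0+h_T\nu\in\overline T$. Choose $j$ with $|\nu_j|\ge d^{-1/2}$, and set $\kappa=k|\nu_j|$. The set $T'=\frac12(T+x^0)$ has measure $2^{-d}|T|$. By convexity, $T'+t\nu\subset T$ for $0\le t\le h_T/2$.

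The function $G=k^{-1}\partial_\nu(e^{ikx_j}-q_j)$ differs from $i\nu_je^{ikx_j}$ by a polynomial of degree at most $p-1$. Let $s=\min(h_T/(2p),\pi/\kappa)$. The $p$-th forward difference with step $s\nu$ annihilates that polynomial, so
$$\Big|\sum_{l=0}^p(-1)^{p-l}\binom pl G(x+ls\nu)\Big|=|\nu_j|\,\big(2\sin(\kappa s/2)\big)^p .$$
Take $L^2(T')$ norms. The norm of the left side is at most $2^p\|G\|_T$. Since $\kappa s\le\pi$, we have $\sin(\kappa s/2)\ge\kappa s/\pi$. Thus
$$\|G\|_T^2\ge d^{-1}2^{-d}|T|\,(\kappa s/\pi)^{2p},$$
which implies the claim. ∎

On $Q$ we have $w_j=e^{ikx_j}$. Apply Lemma 7 on each cell to the best approximations of $w_1,\dots,w_d$ in $V$, sum over the cells, and use (11). This proves (2).

For (3), take $p_T=p$. The cells with $|T|\ge|Q|/(2N)$ cover at least half of $Q$, and each has diameter at least $(|Q|/(2N))^{1/d}$. Finally,
$$\min\{1,k\min(1,x)^{2p}\}=\min\{1,kx^{2p}\}\qquad(k\ge1,\ x\ge0).$$
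This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We need a lower bound for approximation of the type proved in [Ga]. For fixed $p$ it has a short proof.

**Lemma 8.** Let $D$ be a union of elements whose maps satisfy the bounds in (A5), with $kh\le C_0$. Suppose that $v\circ F_T$ is a polynomial of degree at most $p$ for each of these elements. If
$$\|g\|_{p+2,D}\le\Lambda|g|_{p+1,D}<\infty$$
and $k\ge k_0(\Lambda)$, then $|g-v|_{1,D}\ge c_\Lambda\,\tau\,|g|_{p+1,D}$.

*Proof.* For $0<\delta\le1$, the interpolation inequality [AF, Theorem 5.2] on $\widehat T$ gives
$$\delta^p\|\nabla^{p+1}G\|_{\widehat T}\le C\big(\|\nabla G\|_{\widehat T}+\delta^{p+1}\|\nabla^{p+2}G\|_{\widehat T}\big).$$
Take $G=(g-v)\circ F_T$. Then $v$ drops out of the derivatives of orders $p+1$ and $p+2$. By the chain rule, at corresponding points,
$$|\nabla^{p+1}(g\circ F_T)|\ge h^{p+1}\Big(c|\nabla^{p+1}g|-C\sum_{j\le p}|\nabla^jg|\Big),$$
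$$|\nabla^{p+2}(g\circ F_T)|\le Ch^{p+2}\sum_{j\le p+2}|\nabla^jg| .$$
Change variables, divide by $kh$, and sum the squares over the elements. This gives
$$\delta^p\tau|g|_{p+1,D}\le C|g-v|_{1,D}+C\delta^p\tau(\delta+k^{-1})\|g\|_{p+2,D}.$$
Choose $\delta$ and $k_0$ with $C\Lambda(\delta+k_0^{-1})\le\frac12$. ∎

We also use the standard interpolation inequality on the fixed domains $\Omega_i$:
$$|v|_j\le C\|v\|^{1-j/m}\big(|v|_m+k^{-m}\|v\|\big)^{j/m}\qquad(0\le j\le m).\tag{12}$$
Throughout, $k$ is large, and hence so is $\rho\ge ck$.

**Step 1: a nearly extremal solution.** Take operator norms in $L^2$. By (6) and its adjoint version,
$$\rho\le C(\|KR\|+1),\qquad\|KR\|=\|R^*K\|\le C(\|KR^*K\|+1).$$
Hence $\|KRK\|=\|KR^*K\|\ge c\rho$. So there is $f\in L$ with $\|f\|=1$ such that $w=Rf$ satisfies $c\rho\le\|w\|\le\rho$.

By (6) and (A4), $\|w\|_{p+2}\le C\rho$ and $|w|_1+|w|_2\ge c\rho$. Then (12) with $m=p+1$ gives $|w|_{p+1}\ge c\rho$. Lemma 8 now yields
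$$\operatorname{dist}(w,V)\ge c\rho\tau.\tag{13}$$
In particular $E(V)\ge c\tau$. The same argument applied to $R^*$ gives $\eta(V)\ge c\rho\tau$.

**Step 2: quasi-optimality.** For $u\in R(L)$, (7) and (A4) give $\|u\|_{p+1}\le C\|u\|_1$. By (A5), $\varepsilon(V)\le C\tau\,C_{\rm qo}(V)$. There are two cases.

* If $\varepsilon(V)>\varepsilon_0$, then $C_{\rm qo}(V)\ge c/\tau$.
* Otherwise, Proposition 6(b) gives $C_{\rm qo}(V)\ge c\,\eta(V)\ge c\rho\tau$.

Since $C_{\rm qo}(V)\ge1$, the first claim follows.

**Step 3: the bound with $k$.** Lemma 8 applied to the beam $w_1$ gives $\operatorname{dist}(w_1,V)\ge c\tau$. By (11) and Step 1, $E(V)\ge c\min\{1,\tau+k\tau^2\}$.

**Step 4: the bound with $\rho$.** Assume the sign condition. We show that $w$ is close to an adjoint solution with bounded data. Put
$$a^*(u,v)=\overline{a(v,u)},\qquad b=(a^*-a)/(2i).$$
The form $b$ is Hermitian, and $b(v,v)=-\operatorname{Im}a(v,v)=\operatorname{Im}a^*(v,v)\ge0$. Moreover $b(w,w)=-\operatorname{Im}(f,w)\le\rho$.

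Let $0<\theta\le1$, assume $\rho\ge\theta^{-2}$, and put $\mu=1/(\theta^2\rho)$. The constants below do not depend on $\theta$. Define $y\in H$ by
$$a^*(y,v)+i\mu(Ky,v)=-a^*(w,v)=-(f,v)-2i\,b(w,v)\qquad(v\in H).\tag{14}$$
The operator on the left is a finite-rank perturbation of an isomorphism. It is injective: for a homogeneous solution, the imaginary part with $v=y$ forces $Ky=0$, and then $y=0$ by (A2). So $y$ exists.

Take $v=y$ and imaginary parts in (14). Using $f\in L$ and the Cauchy–Schwarz inequality for $b$, we get
$$b(y,y)+\mu\|Ky\|^2\le\|Ky\|+b(w,w)+b(y,y).$$
Thus $X=\|Ky\|/\rho$ satisfies $X^2\le\theta^2(X+1)$, so $X\le2\theta$. By (14),
$$w+y=R^*f',\qquad f'=-i\mu Ky\in L,\qquad\|f'\|\le2/\theta .$$

Since $|b(w,v)|\le(M\rho)^{1/2}\|v\|_1$, equations (14) and (6) give
$$\|y\|_1\le C\big(\theta\rho+\theta^{-1}+\rho^{1/2}\big)\le C\theta\rho .$$
Applying (A4) to $w$ and to $R^*f'$ gives $\|y\|_{p+2}\le C\rho$. By (12), $\|y\|_{p+1}\le C\theta^{1/(p+2)}\rho$. Hence, by (A5),
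$$\operatorname{dist}(y,V)\le C\theta^{1/(p+2)}\rho\tau .$$

If $E(V)>\varepsilon_0$ there is nothing to prove. Otherwise, Proposition 6(a) for $w$ and $f'$, together with (13), gives
$$c\rho^2\tau^2\le C\theta^{-1}\|w-\Pi w\|+C\theta^{2/(p+2)}\rho^2\tau^2 .$$
Fix $\theta$ small enough to absorb the last term, and then $k_0$ large enough that $\rho\ge\theta^{-2}$. We obtain
$$\|w-\Pi w\|\ge c\rho^2\tau^2\ge c'\rho\tau^2\|w\|_1 .$$
Together with $E(V)\ge c\tau$, this proves Theorem 2. ∎

## 6. Proof of Theorem 3

Here a Fourier projection plays the role of $K$. Normalise $\|u\|_B=1$, and put $e=u-u_h$ and $\mathcal E=\|e\|_{1,B}$. We may assume $\mathcal E\le c_*$, for a small constant $c_*\le1$ chosen below. Interior regularity gives $\|u\|_{m,B''}\le C$ for each fixed $m$ and $B''\Subset B$.

Fix an open set $B_1$ with $B'\Subset B_1\Subset B$. Fix real $\psi,\psi_1\in C_c^\infty(B)$ with $\psi=1$ near $\overline{B_1}$ and $\psi_1=1$ near $\operatorname{supp}\psi$. For large $k$, the elements are small compared with the gaps between these sets.

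Let $I_h$ be the Lagrange interpolant, and let $P$ be the Fourier multiplier $1_{|\xi|\le2k}$ on $\mathbb R^d$. Set
$$y=\psi e,\qquad y_L=Py,\qquad y_H=y-y_L .$$
In this proof, norms without a domain are over $\mathbb R^d$. We have $\|y\|_1\le C\mathcal E$ and, by Plancherel's theorem,
$$\tfrac35\|y_H\|_1^2\le a_0(y_H,y_H)=a_0(y,y)-a_0(y,y_L).\tag{15}$$

**Step 1: approximate Galerkin orthogonality.** We use superapproximation, as in [NS]. For $v\in S$ and $j=0,1$, the interpolation estimate, the identity $\nabla^{p+1}v|_T=0$ and an inverse inequality give
$$\|\nabla^j(I-I_h)(\psi v)\|_T\le Ch^{p+1-j}\|v\|_{H^p(T)}\le Ch^{1-j}\|v\|_T .$$
Let $\omega$ be the union of the elements meeting $\operatorname{supp}\psi$. Summing, and using $h\le C_0/k$, gives
$$\|(I-I_h)(\psi v)\|_1\le Ck^{-1}\|v\|_\omega .\tag{16}$$
By Galerkin orthogonality, $a_0(e,\psi v)=a_0(e,(I-I_h)(\psi v))$. Also
$$a_0(\psi e,v)-a_0(e,\psi v)=k^{-2}\big[(e\nabla\psi,\nabla v)-(\nabla e,v\nabla\psi)\big].$$
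Therefore
$$|a_0(y,v)|\le Ck^{-1}\mathcal E\|v\|_1\qquad(v\in S_0).\tag{17}$$

**Step 2: the term $a_0(y,y)$.** In the second argument, write
$$y=\psi u-I_h(\psi u_h)-(I-I_h)(\psi u_h).$$
We have $\|(k^{-2}\Delta+1)(\psi u)\|\le Ck^{-1}$ and $\|u_h\|_{1,\omega}\le C$. Integrate by parts in the first term, use (17) for the second, and use (16) for the third. This gives
$$|a_0(y,y)|\le Ck^{-1}\mathcal E.\tag{18}$$

**Step 3: the term $a_0(y,y_L)$.** Let
$$Y=\sup\{|a_0(y,\phi)|:\ P\phi=\phi,\ \|\phi\|=1\}.$$
For such $\phi$, put $r=(I-I_h)(\psi_1\phi)$. Then $\|r\|_1\le C\tau$ and $\|I_h(\psi_1\phi)\|_1\le C$. Since $a_0(y,\phi)=a_0(y,\psi_1\phi)$, (17) gives
$$|a_0(y,\phi)|\le Ck^{-1}\mathcal E+|a_0(y,r)| .$$
This first shows that $Y\le C(k^{-1}+\tau)\mathcal E$. Next,
$$|a_0(y,r)|=|a_0(y_H,r)+a_0(y,Pr)|\le C\tau\|y_H\|_1+C\tau Y .$$
Inserting the first bound on $Y$ in the last term, and using $\tau\le C$, we get
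$$Y\le C\big(k^{-1}\mathcal E+\tau\|y_H\|_1+\tau^2\mathcal E\big).$$
Now $|a_0(y,y_L)|\le CY\mathcal E$. So (15), (18) and Young's inequality give
$$\|y_H\|_1^2\le C\big(k^{-1}\mathcal E+\tau^2\mathcal E^2\big).\tag{19}$$

**Step 4: a lower bound for $y_H$.** Take $\chi_1\in C_c^\infty(B_1)$ with $\chi_1\ge0$ and $\chi_1=1$ on $B'$. Integrating by parts $p+1$ times,
$$\Lambda^{-2}\le(u,\chi_1u)=\big((-k^{-2}\Delta)^{p+1}u,\chi_1u\big)\le C|u|_{p+1,B_1}.$$
Let $D$ be the union of the elements meeting $B_1$, and put $g=u-y_L$. On $D$ we have $g-u_h=y_H$. Since $\|y_L\|_{p+2}\le C\mathcal E$, for small $c_*$ we have $|g|_{p+1,D}\ge c$ and $\|g\|_{p+2,D}\le C$. Lemma 8 then gives
$$\|y_H\|_1\ge c\tau .$$

Because $\|y_H\|_1\le C\mathcal E$, this gives $\mathcal E\ge c\tau$. Combined with (19), it gives $\tau^2\le Ck^{-1}\mathcal E+Cc_*^2\tau^2$. For small $c_*$ we conclude that $\mathcal E\ge ck\tau^2$. ∎

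### Application to plane-wave scattering

Let $u=u^I+u^S$ be the total field for an incident plane wave $u^I$ and a smooth nontrapping scatterer. Use DtN truncation, and Lagrange elements satisfying (A5). Let $B'\Subset B\Subset\Omega$ be annuli around the scatterer, and suppose the elements meeting $B$ are affine.

The nontrapping bound and elliptic regularity give $\|u\|_{p+1,\Omega}\le C$. To apply Theorem 3, it remains to show that $\|u\|_{B'}\ge c$.

Take $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the ball enclosed by $B'$, with $\operatorname{supp}\nabla\chi\subset B'$. The function $U=\chi u^I-(1-\chi)u^S$ is outgoing and satisfies
$$(k^{-2}\Delta+1)U=k^{-2}[\Delta,\chi]u\quad\text{in }\mathbb R^d .$$
In our scaling, the free cut-off resolvent has norm $O(k)$. Since $|U|=1$ on the enclosed ball,
$$c\le Ck\,\|k^{-2}[\Delta,\chi]u\|\le C\|u\|_{1,\operatorname{supp}\nabla\chi}\le C\|u\|_{B'} .$$
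Theorem 3 now gives the lower bound, and the first inequality in (1) gives the upper bound, in
$$\frac{\|u-\Pi u\|_1}{\|u\|_1}\asymp(kh)^p+k(kh)^{2p}.$$
This holds for every incident direction and all large $k$, whenever $k(kh)^{2p}$ is sufficiently small. Outside that range, with $kh\le C_0$, the relative error is bounded below by a positive constant.

## 7. Proof of Proposition 4

The idea is to use short stretches of coarser mesh to advance the accumulated phase error to the next multiple of $2\pi$.

Rescale to $s=kx\in(0,k)$. The Galerkin equations become
$$\int_0^k(u_h'\bar v'-u_h\bar v)\,ds-i\,u_h\bar v(0)-i\,u_h\bar v(k)=-2i\,\bar v(0).\tag{20}$$
An element of length $t$ has diagonal entries $A=1/t-t/3$ and off-diagonal entries $-B$, where $B=1/t+t/6$. The system is nonsingular. Indeed, a homogeneous solution vanishes at the endpoints, by taking imaginary parts, and then at every node, because $B\ne0$.

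**Blocks.** For a large integer $m$, put $\phi=2\pi/m$ and
$$t^2=\frac{6(1-\cos\phi)}{2+\cos\phi},$$
so that $A=B\cos\phi$. An *$m$-block* consists of $m$ elements of length $t$. Since $t=\phi(1+\phi^2/24+O(\phi^4))$, its length is $2\pi+\gamma_m$, where $0<\gamma_m\to0$.

On a block, let $U$ be piecewise linear with nodal values
$$U_j=\cos j\phi+\frac{i\sin j\phi}{B\sin\phi}\qquad(0\le j\le m).$$
These values satisfy the interior equations, and
$$U_0=U_m=1,\qquad AU_0-BU_1=-i,\qquad AU_m-BU_{m-1}=i .$$
Hence, on any concatenation of blocks, the concatenation of the functions $U$ solves (20).

On a block starting at $s_0$, the difference $U-e^{i(s-s_0)}$ tends to zero in $W^{1,\infty}$ as $m\to\infty$, because $t/\phi\to1$ and $B\sin\phi\to1$. The exact solution on that block is $e^{is_0}e^{i(s-s_0)}$.

**The mesh.** Let $0<\delta<1$. Choose $m_1$ so that, for all $m\ge m_1$, we have $0<\gamma_m\le\delta$ and the $W^{1,\infty}$ difference above is at most $\delta$. Choose $m_2>m_1$ with $\gamma_{m_2}\le\delta^3\gamma_{m_1}$.

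Starting from $0$, append an $m_2$-block if the current endpoint lies in $[0,2\delta)$ modulo $2\pi$, and an $m_1$-block otherwise. Let $k$ be the endpoint of any block.

Each complete run of $m_2$-blocks starts at a phase in $[0,\delta)$, so it contains at least $\delta/\gamma_{m_2}$ blocks. It is followed by at most $8/\gamma_{m_1}$ blocks of type $m_1$. So the proportion of $m_1$-blocks is at most $8\delta^2$.

The $W^{1,\infty}$ error is $O(\delta)$ on the $m_2$-blocks and $O(1)$ on the others. The relative error is therefore at most $C\delta$, with $C$ absolute. There are at most $m_2k/(2\pi)$ elements, and they have only two lengths. Replacing $\delta$ by $\delta/C$ completes the proof. ∎

## 8. Scope

The results concern the standard conforming Galerkin method with exact integration. They do not cover penalised, discontinuous or modified-quadrature schemes.

For trapping problems with a PML, the bound on $C_{\rm qo}$ is sharp, but the bound on $E$ is proved only with $k$ in place of $\rho$. This is because the PML form need not satisfy the sign condition in Theorem 2.
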